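\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of spectral approximation for substitution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Band, Beckus, Pogorzelski and Tenenbaum used a finite graph to decide when the iterates of a configuration under a primitive substitution approximate the spectra of the substitution system. They also showed that the error then decays exponentially. We give a short, self-contained proof of both results for all lattices with dilation structure, with the same rate. It rests on one estimate for the map sending a site to its parent. The proof needs no $C^*$-algebras, amenability, volume growth, commutator estimates or linear repetitivity.
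\end{abstract}

\maketitle

\section{Introduction and guiding example}

Every configuration $\omega:\Z^d\to\Aa$ with values in a finite set $\Aa\subseteq\R$ defines a Schr\"odinger operator
\begin{equation}\label{eq:model}
(H_\omega\psi)(x)=\sum_{|y-x|=1}\psi(y)+\omega(x)\psi(x),\qquad \psi\in\ell^2(\Z^d).
\end{equation}
If $\omega$ is generated by a substitution $S$, one tries to approximate $\sigma(H_\omega)$ by $\sigma(H_{S^n(\omega_0)})$, where $\omega_0$ is a convenient initial configuration, typically a periodic one. A sufficient condition for convergence appears in \cite[Theorem~6.2.3]{Bec16}, and the one-dimensional case is treated in \cite{Ten24}. Band, Beckus, Pogorzelski and Tenenbaum \cite{BBPT} found a necessary and sufficient condition, together with an exponential rate. They work in the framework of \cite{BHP21}, which includes non-abelian lattices such as the discrete Heisenberg group.

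Their proof draws on several substantial results. The passage from subshifts to spectra uses the amenability of the lattice and \cite{BBdN18}, which is based on continuous fields of groupoid $C^*$-algebras. Minimality and linear repetitivity of the subshift come from \cite{BHP21}. The rate for the spectra uses polynomial volume growth and the estimates of \cite{BT25}. We prove the same theorems without these results, in three steps.

\begin{itemize}
\item Each site $x$ of $S(\omega)$ descends from one site $p(x)$ of $\omega$. If $\lambda$ is the stretch factor, then $p^n$ divides distances by $\lambda^n$, up to an error bounded independently of $n$, see Lemma~\ref{lem:parent}.
\item Hence there is a finite window $F$ with the following property. If two configurations have the same patches on $F$, their $n$-th iterates have the same patches of radius $\lambda^n$, see Lemma~\ref{lem:back}. This gives the convergence of the subshifts and its rate at once.
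\item Splitting a vector along the fibres of $p^n$ shows that local patches determine the norm of a polynomial in $H_\omega$ up to the factor $|F|^{1/2}$. Applied to the Dirichlet kernel, this gives the convergence of the spectra and its rate, see Proposition~\ref{prop:spectra}.
\end{itemize}

Several ideas are borrowed. The treatment of the graph, by tracing illegal patches backwards and detecting them with a potential, is that of \cite{BBPT}. Passing from large patches to their ancestors is classical \cite{Que10}, and the sequel \cite{BBPT2} also controls limits of the iterates through patches on one window. The bound on the fibres in Lemma~\ref{lem:parent} and the facts in Lemma~\ref{lem:legal} are known from \cite{BHP21}; we include their short proofs. The estimate in Proposition~\ref{prop:spectra} is due to \cite{BBC19,BT25}, where it is obtained with slowly varying cut-off functions; see also \cite{HMT24,Wit26}. Our argument for it appears to be new. It combines the detection of spectra by norms of polynomials \cite{BB16} with a crude form of operator norm localization \cite{CTWY08}. In that theory a constant loss is absorbed by taking powers, see \cite[Proposition~3.1]{Sak14}. The Dirichlet kernel plays this role here.

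Section~\ref{sec:system} fixes notation and Section~\ref{sec:example} illustrates the method. The theorems are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:first} and~\ref{sec:second}.

\subsection{The dynamical system and its operators}\label{sec:system}

Let $\Aa$ be a finite alphabet and $\Gamma$ a group with a left-invariant metric $d$ whose balls $B_r:=\{\gamma\in\Gamma: d(e,\gamma)<r\}$ are finite. Note that $B_rB_s\subseteq B_{r+s}$. A \emph{patch} with support $M\subseteq\Gamma$ is a map $P:M\to\Aa$. Letters are patches on $\{e\}$ and \emph{configurations} are patches on $\Gamma$. The translate $\gamma P$ is the patch $x\mapsto P(\gamma^{-1}x)$ on $\gamma M$. We say that $P$ \emph{occurs} in $Q$, written $P\prec Q$, if a translate of $P$ is a restriction of $Q$. The finite patches occurring in $\omega$ form the set $W(\omega)$, and $W(\omega)_M:=W(\omega)\cap\Aa^M$.

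The distance of two configurations is the infimum of $1/(r+1)$ over all $r\ge0$ such that they agree on $B_r$. This makes $\Aa^\Gamma$ a compact metric space. Write $\delta_H$ and $d_H$ for the Hausdorff distances on compact subsets of $\Aa^\Gamma$ and of $\R$. Restricting the elements of the orbit closure $\overline{\Orb(\omega)}$ to $B_r$ yields exactly $W(\omega)_{B_r}$, so
\begin{equation}\label{eq:metric}
\delta_H\big(\overline{\Orb(\omega)},\overline{\Orb(\rho)}\big)\le\frac1{r+1}
\quad\Longleftrightarrow\quad W(\omega)_{B_r}=W(\rho)_{B_r}.
\end{equation}

A \emph{Schr\"odinger operator with finite range} is a family $H=(H_\omega)_{\omega\in\Aa^\Gamma}$ of self-adjoint operators on $\ell^2(\Gamma)$ of the form
\begin{equation}\label{eq:H}
(H_\omega\psi)(x)=\sum_{\eta\in K}t_\eta(x^{-1}\omega)\,\psi(x\eta),
\end{equation}
with $K=K^{-1}\subseteq\Gamma$ finite and $t_\eta:\Aa^\Gamma\to\C$ continuous. It is \emph{strongly pattern equivariant} if the $t_\eta$ are locally constant. Left translation by $\gamma$ is a unitary equivalence between $H_\omega$ and $H_{\gamma\omega}$.

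From spectral theory we use two textbook facts about bounded self-adjoint operators $A,A'$ and polynomials $q$, namely $\|q(A)\|=\max_{\sigma(A)}|q|$ and $d_H(\sigma(A),\sigma(A'))\le\|A-A'\|$.

\subsection{A guiding example: A substitution of length three}\label{sec:example}

Consider the rule $0\mapsto001$, $1\mapsto200$, $2\mapsto102$ on $\Z$, taken from \cite{Ten24}. The letter at $\gamma$ is replaced by a word on $\{3\gamma-1,3\gamma,3\gamma+1\}$, so $p^n(x)$ is the integer nearest to $x/3^n$. An interval of $3^n$ sites descends from at most two adjacent sites. Thus the two-letter words of $\omega$ determine the words of length $3^n$ of $S^n(\omega)$.

Iterating the rule on a letter produces all two-letter words except $21$ and $22$. These two reproduce each other, since $S(21)=102200$ and $S(22)=102102$. If $\omega_0$ contains one of them, so does every iterate, and a potential marking these words prevents spectral convergence. Otherwise some iterate $S^m(\omega_0)$ has precisely the other seven words. Then $S^{m+n}(\omega_0)$ has the correct words of length $3^n$.

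Finally, a polynomial of degree at most $3^n$ in the operator \eqref{eq:model} is block tridiagonal with respect to the fibres of $p^n$. The blocks are local, and they determine its norm up to a factor $3$. As this factor does not grow with $n$, such polynomials locate the spectrum with an error of order $3^{-n}$.

\section{Main results for general substitution systems}\label{sec:results}

\subsection{Substitutions and their parent map}

The setting is that of \cite[Section~2.1]{BBPT}. Let $G$ be a $1$-connected, locally compact, second countable group with a proper left-invariant metric $d$ inducing its topology. Let $(D_\mu)_{\mu>0}$ be a one-parameter group of automorphisms with $d(D_\mu(g),D_\mu(g'))=\mu\,d(g,g')$. Let $\Gamma<G$ be a uniform lattice, and let $V$ be a relatively compact Borel neighbourhood of $e$ with $G=\bigsqcup_{\gamma\in\Gamma}\gamma V$.

Fix $\lambda>1$ such that $D:=D_\lambda$ maps $\Gamma$ into itself, and for $M\subseteq\Gamma$ put
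\[
V(0,M):=MV,\qquad V(n,M):=D\big[(V(n-1,M)\cap\Gamma)V\big].
\]
The \emph{stretch factor} $\lambda$ is assumed to be sufficiently large, which means that for some $C_->0$, $s\in\N_0$ and $z\in\Gamma$,
\begin{equation}\label{eq:large}
D^n\big[\{g\in G:d(z,g)<C_-\}\big]\subseteq V(s+n,\{e\}),\qquad n\in\N.
\end{equation}
A \emph{substitution} consists of these data and a rule $S_0:\Aa\to\Aa^{D[V]\cap\Gamma}$.

\begin{definition}
The \emph{parent} of $x\in\Gamma$ is the unique $p(x)\in\Gamma$ with $D^{-1}(x)\in p(x)V$.
\end{definition}

Write $p^{-n}(M)$ for the preimage of $M$ under $p^n$. The definition gives $p(e)=e$ and, by induction on $n$,
\begin{equation}\label{eq:supports}
p^n(D^n(\gamma)x)=\gamma\,p^n(x),\qquad V(n,M)\cap\Gamma=p^{-n}(M).
\end{equation}
The \emph{substitution map} $S$ acts on a patch by replacing each letter $a$, at a site $\gamma$, with the patch $D(\gamma)S_0(a)$ on $p^{-1}(\gamma)$. So if $P$ has support $M$ and $M'\subseteq M$, then $S^n(P)$ has support $p^{-n}(M)$ and
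\begin{equation}\label{eq:S}
S^n(\gamma P)=D^n(\gamma)S^n(P),\qquad S^n(P)|_{p^{-n}(M')}=S^n(P|_{M'}).
\end{equation}
In particular, $P\prec Q$ implies $S^n(P)\prec S^n(Q)$.

A finite patch is \emph{legal} if it occurs in $S^n(a)$ for some $a\in\Aa$ and $n\in\N$. If $Q$ is legal, so is every patch occurring in some $S^n(Q)$, $n\ge0$. Let $W(S)$ be the set of legal patches, and let
\[
\Omega(S):=\{\omega\in\Aa^\Gamma:W(\omega)\subseteq W(S)\}.
\]
This set is closed and translation invariant. The substitution is \emph{primitive} if some $L\in\N$ satisfies $a\prec S^L(b)$ for all $a,b\in\Aa$.

\subsection{Testing tuples and substitution graphs}

For finite $M,M'\subseteq\Gamma$, write $M\to_nM'$ if for every $x\in\Gamma$ there is a $\gamma\in\Gamma$ with $p^n(xM)\subseteq\gamma M'$.

\begin{definition}
A finite set $T\subseteq\Gamma$ and a number $N\in\N$ form a \emph{testing tuple} $(T,N)$ if
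\begin{enumerate}[(T1)]
\item for each $r>0$ we have $B_r\to_nT$ for all large $n$;
\item $T\to_NT$.
\end{enumerate}
The \emph{substitution graph} $G_S(T,N)$ has vertex set $\Aa^T$. It has an edge from $P$ to $Q$ when both are illegal and $Q\prec S^N(P)$.
\end{definition}

By \eqref{eq:supports}, the inclusion $p^n(xM)\subseteq\gamma T$ is equivalent to $xM\subseteq D^n(\gamma)V(n,T)$. So this is \cite[Definition~2.11]{BBPT}, except that we do not require $N$ to be minimal. Paths are directed and may repeat vertices. The length of a path is its number of edges, which is at least one.

\subsection{First main result: The criterion for convergence}

\begin{theorem}[{\cite[Theorem~2.14]{BBPT}}]\label{thm:first}
Let $S$ be a primitive substitution, $(T,N)$ a testing tuple and $\omega_0\in\Aa^\Gamma$. The following are equivalent.
\begin{enumerate}[(i)]
\item $d_H\big(\sigma(H_{S^n(\omega_0)}),\sigma(H_\omega)\big)\to0$ for every Schr\"odinger operator $H$ with finite range and every $\omega\in\Omega(S)$.
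\item $\delta_H\big(\overline{\Orb(S^n(\omega_0))},\Omega(S)\big)\to0$.
\item No path in $G_S(T,N)$ that starts in $W(\omega_0)_T$ has a closed subpath.
\item All paths in $G_S(T,N)$ that start in $W(\omega_0)_T$ have length less than $|\Aa^T|$.
\end{enumerate}
All four hold if $W(\omega_0)_T\subseteq W(S)$.
\end{theorem}

\subsection{Second main result: The exponential rate}

\begin{theorem}[{\cite[Theorem~2.18]{BBPT}}]\label{thm:second}
For every primitive substitution $S$ there is an $m\in\N$ such that every $\omega_0$ satisfying one of the conditions in Theorem~\ref{thm:first} obeys
\[
\delta_H\big(\overline{\Orb(S^n(\omega_0))},\Omega(S)\big)\le\lambda^{m-n},\qquad n\ge m.
\]
\end{theorem}

\begin{cor}[{\cite[Corollary~2.19]{BBPT}}]\label{cor:rate}
If moreover $H$ is strongly pattern equivariant, there is a $C_H>0$ such that all these $\omega_0$ obey
\[
d_H\big(\sigma(H_{S^n(\omega_0)}),\sigma(H_\omega)\big)\le C_H\lambda^{m-n},\qquad \omega\in\Omega(S),\ n\ge m.
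\]
\end{cor}

\section{Proof of the first main result}\label{sec:first}

Fix a primitive substitution and put
\[
r_+:=\sup_{v\in V}d(e,v),\qquad c:=\frac{2r_+\lambda}{\lambda-1},\qquad F:=B_{c+1}.
\]

\subsection{Parents and patches}

\begin{lemma}\label{lem:parent}
For all $n\ge0$ and $x\in\Gamma$ we have $p^n(xB_{\lambda^n})\subseteq p^n(x)F$. Every fibre of $p^n$ has diameter at most $c\lambda^n$.
\end{lemma}

\begin{proof}
Since $d(p(x),D^{-1}(x))\le r_+$, the numbers $d(p(x),p(y))$ and $\lambda^{-1}d(x,y)$ differ by at most $2r_+$. Iterating gives
\[
\big|d(p^n(x),p^n(y))-\lambda^{-n}d(x,y)\big|\le2r_+(1+\lambda^{-1}+\lambda^{-2}+\cdots)=c,
\]
which contains both claims.
\end{proof}

\begin{lemma}\label{lem:back}
Let $\omega,\rho\in\Aa^\Gamma$. If $M\to_nM'$, then every $P\in W(S^n(\omega))_M$ occurs in $S^n(Q)$ for some $Q\in W(\omega)_{M'}$. In particular, for all $n\ge0$,
\begin{equation}\label{eq:contract}
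W(\omega)_F=W(\rho)_F\quad\Longrightarrow\quad W(S^n(\omega))_{B_{\lambda^n}}=W(S^n(\rho))_{B_{\lambda^n}}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $P$ occurs on $xM$, and choose $\gamma$ with $xM\subseteq p^{-n}(\gamma M')$. By \eqref{eq:S}, $P\prec S^n(Q)$ for $Q:=\gamma^{-1}(\omega|_{\gamma M'})$. For \eqref{eq:contract}, note that $B_{\lambda^n}\to_nF$ by Lemma~\ref{lem:parent}. The resulting $Q\in W(\omega)_F$ also occurs in $\rho$, so $P\prec S^n(\rho)$. The other inclusion is symmetric.
\end{proof}

\begin{lemma}\label{lem:legal}
\begin{enumerate}[(a)]
\item Each legal patch occurs in $S^n(b)$ for all $b\in\Aa$ and all large $n$.
\item The set $\Omega(S)$ is nonempty and $S$ maps it into itself. Every $\omega\in\Omega(S)$ satisfies $W(\omega)=W(S)$, and hence $\overline{\Orb(\omega)}=\Omega(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P\prec S^j(a)$ and $n\ge j+L$. Any letter $b'$ of $S^{n-j-L}(b)$ satisfies $a\prec S^L(b')\prec S^{n-j}(b)$. Thus $P\prec S^n(b)$.

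(b) By \eqref{eq:large} and \eqref{eq:supports}, the supports of the patches $S^n(a)$ contain translates of every $B_r$. So the decreasing compact sets $\{\omega:\omega|_{B_r}\text{ is legal}\}$ are nonempty, and so is their intersection $\Omega(S)$.

Let $\omega\in\Omega(S)$. For finite $M$, the patch $S(\omega)|_M\prec S(\omega|_{p(M)})$ is legal, so $S(\omega)\in\Omega(S)$. Now let $P$ be legal. Choose $n$ with $P\prec S^n(b)$ for all $b$, and let $r>c\lambda^n$. By (a), $\omega|_{B_r}$ occurs in some $S^n(S^j(a))$, say on $xB_r$. By Lemma~\ref{lem:parent}, this ball contains the whole fibre of $p^n$ through $x$. That fibre carries a translate of some $S^n(b)$. Hence $P\prec S^n(b)\prec\omega$.
\end{proof}

\subsection{From patches to spectra}

\begin{proposition}\label{prop:spectra}
For every strongly pattern equivariant $H$ there is a $C_H>0$ such that for all $\omega,\rho\in\Aa^\Gamma$ and $r>0$,
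\[
W(\omega)_{B_r}=W(\rho)_{B_r}\quad\Longrightarrow\quad d_H\big(\sigma(H_\omega),\sigma(H_\rho)\big)\le C_H/r.
\]
\end{proposition}

\begin{proof}
Choose $R\ge1$ such that $K\subseteq B_R$ and all $t_\eta$ depend only on the letters in $B_R$. Let $h>0$ bound the norms of all operators in the family. Put $r_0:=(c+1)\lambda R$ and $C_H:=6h|F|^{1/2}r_0$. All spectra lie in $[-h,h]$, so we may assume $r\ge r_0$. Take the largest integer $n$ with $(c+1)\lambda^n\le r$, and then the largest odd $k$ with $kR\le\lambda^n$. Since $\lambda^n/R>r/r_0\ge1$, we have $k\ge1$ and $3k\ge k+2>r/r_0$.

\smallskip
\underline{Step 1:} Every polynomial $q$ of degree less than $k$ satisfies
\begin{equation}\label{eq:norm}
\|q(H_\omega)\|\le|F|^{1/2}\,\|q(H_\rho)\|.
\end{equation}
For $\gamma\in\Gamma$ let $X_\gamma:=p^{-n}(\gamma)$ and $Y_\gamma:=X_\gamma B_{\lambda^n}$. Lemma~\ref{lem:parent} has two consequences. First, $y\in Y_\gamma$ forces $p^n(y)\in\gamma F$, so each site lies in at most $|F|$ of the sets $Y_\gamma$. Second, $Y_\gamma$ lies in a translate of $B_r$, so some translate $\rho_\gamma$ of $\rho$ agrees with $\omega$ on $Y_\gamma$.

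Split a finitely supported $\psi$ as $\sum_\gamma\psi_\gamma$, with $\psi_\gamma$ supported in $X_\gamma$. By \eqref{eq:H} and induction, $H_\omega^j\psi_\gamma$ is supported in $X_\gamma K^j$ and involves only the letters of $\omega$ in $X_\gamma B_{(j+1)R}$. As $kR\le\lambda^n$, the vector $q(H_\omega)\psi_\gamma$ is supported in $Y_\gamma$ and equals $q(H_{\rho_\gamma})\psi_\gamma$. The Cauchy--Schwarz inequality at each site now gives \eqref{eq:norm}:
\[
\|q(H_\omega)\psi\|^2\le|F|\sum_\gamma\|q(H_{\rho_\gamma})\psi_\gamma\|^2\le|F|\,\|q(H_\rho)\|^2\,\|\psi\|^2.
\]

\underline{Step 2:} Since $k$ is odd, the normalized Dirichlet kernel
\[
\frac{\sin k\theta}{k\sin\theta}=\frac1k\Big(1+2\sum_{j=1}^{(k-1)/2}\cos2j\theta\Big)
\]
equals $f(\sin\theta)$ for a polynomial $f$ of degree $k-1$. It satisfies $f(0)=1$ and $|uf(u)|\le1/k$ on $[-1,1]$. Let $E\in\sigma(H_\omega)$ with $\Delta:=\dist(E,\sigma(H_\rho))>0$, and put $q(t):=f\big(\frac{t-E}{2h}\big)$. Then $|q|\le2h/(k\Delta)$ on $\sigma(H_\rho)$, so \eqref{eq:norm} yields
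\[
1=q(E)\le\|q(H_\omega)\|\le|F|^{1/2}\frac{2h}{k\Delta}.
\]
Thus $\Delta\le2h|F|^{1/2}/k\le C_H/r$. Exchanging $\omega$ and $\rho$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:first}}

\begin{proof}
(i)$\Rightarrow$(iii): Suppose that a path from $P_0\in W(\omega_0)_T$ has a closed subpath. Then paths of every length $k\ge1$ start at $P_0$. The endpoint of such a path is illegal and occurs in $S^{kN}(P_0)$, hence in $S^{kN}(\omega_0)$. In \eqref{eq:H} take $K=\{e\}$, with $t_e(\rho)=1$ if $\rho|_T$ is illegal and $t_e(\rho)=0$ otherwise. Then $1\in\sigma(H_{S^{kN}(\omega_0)})$ for all $k$, while $H_\omega=0$ for $\omega$ in the nonempty set $\Omega(S)$. So (i) fails.

\smallskip
(iii)$\Rightarrow$(iv): A path of length at least $|\Aa^T|$ repeats a vertex.

\smallskip
(iv)$\Rightarrow$(ii): Put $k:=|\Aa^T|$. By (T2) and Lemma~\ref{lem:back}, an illegal $P_j\in W(S^{jN}(\omega_0))_T$ with $j\ge1$ occurs in $S^N(P_{j-1})$ for some $P_{j-1}\in W(S^{(j-1)N}(\omega_0))_T$, which must be illegal too. An illegal $P_k$ would therefore produce a path $(P_0,\dots,P_k)$ excluded by (iv). So $W(S^{kN}(\omega_0))_T\subseteq W(S)$.

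Choose $m\ge kN$ so large that $F\to_{m-kN}T$ and that each of the finitely many legal patches on $F$ occurs in $S^m(b)$ for all $b\in\Aa$. This is possible by (T1) and Lemma~\ref{lem:legal}(a), and $m$ does not depend on $\omega_0$. By the first property and Lemma~\ref{lem:back}, all patches in $W(S^m(\omega_0))_F$ are legal. By the second, all legal patches on $F$ belong to this set.

Let $\omega\in\Omega(S)$. Lemma~\ref{lem:legal}(b) gives $W(S^n(\omega))=W(\omega)=W(S)$ for all $n$. In particular $W(S^m(\omega_0))_F=W(\omega)_F$, and \eqref{eq:contract} yields
\begin{equation}\label{eq:key}
W(S^n(\omega_0))_{B_r}=W(\omega)_{B_r}\qquad\text{for } n\ge m,\ r=\lambda^{n-m}.
\end{equation}
Since $\overline{\Orb(\omega)}=\Omega(S)$, assertion (ii) follows from \eqref{eq:metric}.

\smallskip
(ii)$\Rightarrow$(i): Let $\omega\in\Omega(S)$, so that $\overline{\Orb(\omega)}=\Omega(S)$. For strongly pattern equivariant $H$, apply \eqref{eq:metric} and Proposition~\ref{prop:spectra}. For general $H$ and $\varepsilon>0$, approximate each $t_\eta$ uniformly by a locally constant function $t'_\eta$. The adjoint of the resulting family has the locally constant coefficients $\rho\mapsto\overline{t'_{\eta^{-1}}(\eta^{-1}\rho)}$. Taking the self-adjoint part, we obtain a strongly pattern equivariant $H'$ with $\|H_\rho-H'_\rho\|\le\varepsilon$ for all $\rho$. Hence the upper limit of the distances in (i) is at most $2\varepsilon$, and $\varepsilon$ was arbitrary.

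\smallskip
Finally, no edge starts at a legal patch, so $W(\omega_0)_T\subseteq W(S)$ implies (iii).
\end{proof}

\section{Proof of the second main result}\label{sec:second}

\begin{proof}[Proof of Theorem~\ref{thm:second} and Corollary~\ref{cor:rate}]
By Lemma~\ref{lem:parent}, $B_r\to_nF$ whenever $\lambda^n\ge r$. So $(F,N)$ is a testing tuple for any fixed $N$ with $\lambda^N\ge c+1$. If $\omega_0$ satisfies one of the conditions in Theorem~\ref{thm:first} for some testing tuple, then it satisfies (ii), and hence (iv) for $(F,N)$. Therefore \eqref{eq:key} holds for all $\omega\in\Omega(S)$, with an $m$ depending only on the substitution. Now \eqref{eq:metric} gives the theorem and Proposition~\ref{prop:spectra} gives the corollary.
\end{proof}

\end{document}
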